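# Rotations, units, and decomposable product systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Arveson's theorem that a decomposable product system of Hilbert spaces is exponential, so that a nontrivial decomposable $E_0$-semigroup is cocycle conjugate to a $CCR$ flow. Units are obtained by maximizing one functional over a weakly compact set of decomposable vectors. The maximum principle also shows that every decomposable vector is a limit of products of units. In a supplement we recover the classification of metric path spaces by averaging over a period.

**Contents**

Introduction

Part I. Units
1. Decomposable vectors and rotations
2. Existence of units
3. Approximation by products of units

Part II. Applications

4. Decomposable product systems
5. Decomposable $E_0$-semigroups
6. Supplement: metric path spaces

## Introduction

Let $\alpha=\{\alpha_t:t\ge0\}$ be an $E_0$-semigroup of $\mathcal B(H)$, with $H$ separable. Up to cocycle conjugacy, $\alpha$ is determined by its spaces of intertwiners
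$$E_\alpha(t)=\{T\in\mathcal B(H):\alpha_t(A)T=TA\text{ for all }A\in\mathcal B(H)\},$$
with the inner product $\langle S,T\rangle\mathbf 1=T^*S$ and operator multiplication [2]. These spaces form a *product system*: a Borel family $E=\{E(t):t>0\}$ of nonzero separable Hilbert spaces, with an associative Borel multiplication for which $x\otimes y\mapsto xy$ extends to a unitary from $E(s)\otimes E(t)$ onto $E(s+t)$.

A *unit* of $E$ is a Borel section $t\mapsto u_t\in E(t)\setminus\{0\}$ satisfying $u_su_t=u_{s+t}$. A nonzero $x\in E(t)$ is *decomposable* if, for each $s\in(0,t)$, it is the product of a vector of $E(s)$ and a vector of $E(t-s)$. We write $D(t)$ for the set of such vectors. The system $E$ is decomposable if $D(t)$ is total in $E(t)$ for every $t$.

The basic examples are the exponential systems $E_K$, where $K$ is a separable Hilbert space. The fiber $E_K(t)$ is the symmetric Fock space over $L^2((0,t);K)$. It is the closed span of the exponential vectors, which satisfy
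$$\langle\exp f,\exp g\rangle=e^{\langle f,g\rangle},\qquad \exp(f)\exp(g)=\exp(f\boxplus g),$$
where $\boxplus$ denotes concatenation. The main result of Arveson's paper [4] is that there are no other examples.

**Theorem A** ([4, Theorem 11.1]). *Every decomposable product system is isomorphic to some $E_K$. It is therefore either the trivial one-dimensional system, when $K=0$, or the standard system $E_n$ with $n=\dim K\in\{1,2,\dots,\infty\}$.*

The difficulty is that the hypothesis provides no units. Our way of finding them is suggested by $E_K$. There the normalized exponentials $x,y$ of $f,g$ satisfy $\log|\langle x,y\rangle|=-\frac12\|f-g\|^2$, and units correspond to constant functions. The function closest in mean square to all translates of a periodic function is constant. This least squares problem can be posed in any product system, using only the moduli $|\langle x,y\rangle|$. In section 2 we solve it by weak compactness and show that its solution is a unit. In section 3 we apply this to short pieces of a decomposable vector, just as one approximates a function by its averages over short intervals. Section 4 then writes down the isomorphism.

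Apart from textbook analysis, the proof of Theorem A quotes two facts.

**(F1)** (von Neumann; see [10, Theorem VIII.9].) *A weakly measurable one-parameter unitary group on a separable Hilbert space is strongly continuous.*

**(F2)** ([3]; see also [5, Chapter 3].) *If $c:(0,\infty)^2\to\mathbb T$ is Borel and $c(r,s)c(r+s,t)=c(r,s+t)c(s,t)$, then $c(s,t)=f(s)f(t)/f(s+t)$ for some Borel $f:(0,\infty)\to\mathbb T$.*

The second is the half-line form of the triviality of multipliers on $\mathbb R$, and it is quoted in [4] as well. No classification theorem is assumed, not even for systems generated by their units.

We now compare this with earlier work. The prototype of Theorem A is the theorem of Araki and Woods on Boolean algebras of type I factors [1]. Arveson's proof, given in [4] and in [5, Chapters 5 and 6], first shows that inner products of decomposable vectors are continuous and never vanish. It then constructs a logarithm of the inner product, proves that it is positive definite and measurable, and classifies the resulting metric path space by solving cohomological equations with values in $L^2_{\mathrm{loc}}$. Sundar [11] follows this route in the multiparameter setting. Liebscher [8, Corollary 6.6] gave a second proof, based on his theory of random sets and direct integral representations; see also Tsirelson [12, §6f] on the existence of units. Our proof of Theorem A needs no logarithm of the inner product as a kernel, no path spaces, no vector-valued cocycles, no random sets and no direct integrals.

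Liebscher's proof is the closest to ours. The rotation group of section 1 and its continuity are due to him, and so is the idea of seeking a unit as a rotation invariant decomposable vector. Obtaining an invariant point as a center of mass is a classical device, going back to É. Cartan. Section 4 is a condensed version of Arveson's classification of systems generated by units [2]. Lemma 4.1 uses his method of rapid alternation [2, 4] and is related to the totality theorem of Parthasarathy and Sunder [9]. What we believe to be new is the variational argument of section 2, the estimate of section 3, and the averaging formula (6.2).

# Part I. Units

## 1. Decomposable vectors and rotations

Throughout Part I, $E$ is an arbitrary product system. Inner products are linear in the first variable, and $E(0)=\mathbb C$. The axioms of [2] provide Borel sections $e_1,e_2,\dots$ that form an orthonormal basis in each fiber. A section is Borel if and only if its coordinates in this basis are Borel.

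Let $B(t)$ consist of $0$ together with the vectors of $D(t)$ of norm at most $1$.

**Lemma 1.1.** *For nonzero $x\in E(s)$ and $y\in E(t)$, the product $xy$ is decomposable if and only if $x$ and $y$ are. Hence $D(s+t)=D(s)D(t)$ and $B(s+t)=B(s)B(t)$. Each $B(t)$ is weakly compact.*

*Proof.* A product of decomposable vectors is clearly decomposable. Conversely, suppose $xy=ab$ with $a\in E(r)$ and $r<s$. Regard both sides as elements of $E(r)\otimes E(s-r)\otimes E(t)$, and take the inner product of the last factor with $y$. This gives $\|y\|^2x=ab'$ for some $b'\in E(s-r)$. The argument for $y$ is symmetric.

A vector $z\in E(t)$ factors at $s$ if and only if the bilinear form $(a,b)\mapsto\langle ab,z\rangle$ on $E(s)\times E(t-s)$ has rank at most one. This means that
$$\langle ab,z\rangle\langle a'b',z\rangle=\langle ab',z\rangle\langle a'b,z\rangle$$
for all $a,a',b,b'$. These conditions are weakly closed, so $B(t)$ is a weakly closed subset of the unit ball. ∎

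In particular, if $D(t)$ is total for one $t$, then it is total for all smaller $t$, and hence for all $t$.

For $0\le r\le t$, define the *rotation* $R_r$ of $E(t)$ to be the unitary
$$R_r(ab)=ba,\qquad a\in E(r),\quad b\in E(t-r).$$
We use the same symbol in every fiber.

**Lemma 1.2** (Liebscher). *For each $\xi\in E(t)$, the map $r\mapsto R_r\xi$ is norm continuous.*

*Proof.* We have $R_0=R_t=\mathbf 1$, and evaluation on triple products gives $R_rR_s=R_{r+s}$ for $r+s\le t$. So $R$ extends to a unitary group of period $t$. For $0<r<t$,
$$\langle R_r\xi,\eta\rangle=\sum_{i,j}\langle\xi,e_i(r)e_j(t-r)\rangle\,\langle e_j(t-r)e_i(r),\eta\rangle,$$
which is a Borel function of $r$. Now apply (F1). ∎

## 2. Existence of units

For $x\in D(h)$ of norm $1$, put
$$\mu(x)=\frac1h\int_0^h\log|\langle x,R_rx\rangle|\,dr\in[-\infty,0].$$

**Theorem 2.1.** *If $\mu(x)>-\infty$, then there is a unit $u$ such that $\|u_t\|=1$ for all $t$ and*
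$$\log|\langle u_h,x\rangle|\ge\mu(x).$$

*Proof.* We first repeat $x$ periodically. Given $0\le r<s$, choose $n$ with $nh>s$ and use Lemma 1.1 to factor
$$x^n=a\,x(r,s)\,b,\qquad a\in E(r),\quad x(r,s)\in E(s-r),$$
with all three factors of norm $1$. Up to a scalar of modulus $1$, the vector $x(r,s)$ is unique and independent of $n$. Up to such scalars we have
$$x(r,s)x(s,t)=x(r,t),\qquad x(r+h,s+h)=x(r,s),\tag{2.2}$$
and $x(r,r+h)=R_rx$ for $0\le r\le h$.

For $y\in B(t)$ define
$$F(y)=\frac1h\int_0^h\log|\langle y,x(r,r+t)\rangle|\,dr\in[-\infty,0].$$
To see that the integrand is measurable, fix $n$ with $nh>h+t$, and let $L_y:E(nh-t)\to E(nh)$ be left multiplication by $y$. Since $x(r,r+t)$ is an initial factor of $R_rx^n$,
$$|\langle y,x(r,r+t)\rangle|=\|L_y^*R_rx^n\|,$$
and this is continuous in $r$ by Lemma 1.2.

By (2.2), and because the integral of a periodic function over a period is translation invariant,
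$$F(yz)=F(y)+F(z),\qquad y\in B(s),\quad z\in B(t).\tag{2.3}$$

*The maximizers.* In the weak topology, $B(t)$ is compact and metrizable, and $F$ is upper semicontinuous by Fatou's lemma. Thus $F$ attains its maximum $m(t)\le0$ on a nonempty weakly compact set $M(t)\subseteq B(t)$.

Lemma 1.1 and (2.3) give $m(s+t)=m(s)+m(t)$. Since $m(h)\ge F(x)=\mu(x)$, we have $m(t)\ge m(nh)=n\,m(h)>-\infty$ whenever $nh>t$. As all the maxima are finite, a product $yz$ is a maximizer exactly when both factors are:
$$M(s+t)=M(s)M(t).\tag{2.4}$$
Since $F(\lambda y)=\log|\lambda|+F(y)$, every maximizer has norm $1$. The weak and norm topologies agree on the unit sphere. Therefore **$M(t)$ is compact in norm**.

*Uniqueness.* Let
$$q(t)=\min\{|\langle y,z\rangle|:y,z\in M(t)\}.$$
By (2.4), $q(s+t)=q(s)q(t)$. Fix $t$ and $n$, put $N=2^n$, and choose $y_0,y_1\in M(t/N)$ with $|\langle y_0,y_1\rangle|=q(t)^{1/N}$.

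For $1\le i\le n$, let $w_i$ be the product of $N$ factors whose $k$th factor, $0\le k<N$, is $y_0$ or $y_1$ according to the $i$th binary digit of $k$. Each $w_i$ lies in $M(t)$, by (2.4). For $i\ne j$ the two patterns differ in exactly $N/2$ places. Hence $|\langle w_i,w_j\rangle|=q(t)^{1/2}$, and
$$\|w_i-w_j\|^2\ge2-2q(t)^{1/2}.$$
A compact set cannot contain arbitrarily many points separated by a fixed positive distance. So $q(t)=1$, which says that $M(t)$ consists of a single vector up to phase.

*Choice of phases.* Fix a positive integer $T$ and $w\in M(T)$. For $0<t<T$ we have $w=yz$ with $y\in M(t)$ and $z\in M(T-t)$. Consequently
$$\sum_i\langle w,e_i(t)e_k(T-t)\rangle\,e_i(t)=\langle z,e_k(T-t)\rangle\,y.$$
The left side is a Borel section in $t$, and for each $t$ the right side is nonzero for some $k$. Take the first such $k$ and normalize. Doing this on each interval $[T-1,T)\cap(0,\infty)$ produces a Borel section $v_t\in M(t)$.

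By (2.4) and uniqueness, $v_sv_t=c(s,t)v_{s+t}$, where $c$ is Borel and $|c|=1$. Associativity is the hypothesis of (F2). With the function $f$ given there, $u_t=v_t/f(t)$ is a unit, and $u_t\in M(t)$.

Finally, $R_ru_h=u_{h-r}u_r=u_h$, so $\langle u_h,R_rx\rangle=\langle u_h,x\rangle$ for every $r$. Hence
$$\log|\langle u_h,x\rangle|=F(u_h)\ge F(x)=\mu(x).\qquad∎$$

## 3. Approximation by products of units

**Theorem 3.1.** *Every $x\in D(t)$ is a norm limit of scalar multiples of products $u^1_{t/n}u^2_{t/n}\cdots u^n_{t/n}$, where $u^1,\dots,u^n$ are units.*

*Proof.* We may assume $\|x\|=1$. Put $h=t/n$ and
$$\delta_n=\min_{0\le r\le h}|\langle x,R_rx\rangle|.$$
By Lemma 1.2, $\delta_n\to1$. Factor $x=x_1\cdots x_n$, with each $x_j\in D(h)$ of norm $1$. We claim that
$$\prod_{j=1}^n|\langle x_j,R_rx_j\rangle|\ge\delta_n^2,\qquad0<r<h.\tag{3.2}$$

Write $x_j=a_jb_j=c_jd_j$, where $a_j,d_j\in E(r)$ and $b_j,c_j\in E(h-r)$ all have norm $1$. Then
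$$\langle x_j,R_rx_j\rangle=\langle c_j,b_j\rangle\langle d_j,a_j\rangle.$$
Reading indices modulo $n$, we also have
$$\langle x,R_rx\rangle=\langle c_1d_1\cdots c_nd_n,\ b_1a_2\cdots b_na_1\rangle=\prod_j\langle c_j,b_j\rangle\langle d_j,a_{j+1}\rangle,$$
$$\langle x,R_{h-r}x\rangle=\langle a_1b_1\cdots a_nb_n,\ d_1c_2\cdots d_nc_1\rangle=\prod_j\langle a_j,d_j\rangle\langle b_j,c_{j+1}\rangle.$$
Every factor has modulus at most $1$. So the first line gives $\prod_j|\langle c_j,b_j\rangle|\ge\delta_n$, and the second gives $\prod_j|\langle a_j,d_j\rangle|\ge\delta_n$. This proves (3.2).

Taking logarithms and averaging over $r$, we obtain $\sum_j\mu(x_j)\ge2\log\delta_n$. For large $n$ every $\mu(x_j)$ is therefore finite, and Theorem 2.1 provides a unit $u^j$ for each $x_j$. The product $y_n=u^1_h\cdots u^n_h$ has norm $1$, and
$$|\langle y_n,x\rangle|=\prod_j|\langle u^j_h,x_j\rangle|\ge\delta_n^2\longrightarrow1.$$
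It follows that $\langle x,y_n\rangle y_n\to x$. ∎

**Remark.** Products of units are decomposable. Thus, in every product system, the decomposable vectors and the products of units have the same closed span. In particular, the existence of one decomposable vector forces the existence of a unit.

# Part II. Applications

## 4. Decomposable product systems

Let $K$ be any Hilbert space. A set $S\subseteq L^2((0,t);K)$ is *closed under splicing* if $f\chi_{(0,s)}+g\chi_{(s,t)}\in S$ whenever $f,g\in S$ and $0<s<t$.

**Lemma 4.1.** *If $S$ is nonempty and closed under splicing, and $S-S$ is total in $L^2((0,t);K)$, then $\exp(S)$ is total in $E_K(t)$.*

*Proof.* Let $\zeta$ be orthogonal to $\exp(S)$, and put $\Phi(f)=\langle\exp f,\zeta\rangle$. The function $\Phi$ is entire on finite-dimensional affine subspaces. It is also weakly continuous on bounded sets: this is evident when $\zeta$ is an exponential vector, and it follows in general by approximation.

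Take $f_0,\dots,f_m\in S$ and weights $\theta_i\ge0$ with sum $1$. Cut $(0,t)$ into $n$ equal intervals, and cut each of these in the proportions $\theta_0:\dots:\theta_m$. Let $g_n$ agree with $f_i$ on the union of the $i$th parts. By repeated splicing, $g_n\in S$. The indicator of that union tends weak$^*$ to the constant $\theta_i$, so the bounded sequence $g_n$ tends weakly to $\sum\theta_if_i$. Hence $\Phi(\sum\theta_if_i)=0$.

The entire function
$$\lambda\in\mathbb C^m\mapsto\Phi\Big(f_0+\sum_{i=1}^m\lambda_i(f_i-f_0)\Big)$$
thus vanishes on an open subset of $\mathbb R^m$, and so it vanishes identically. Therefore $\Phi=0$ on the dense set $f_0+\operatorname{span}(S-S)$, and $\zeta=0$. ∎

*Proof of Theorem A.* By Theorem 3.1, the products of units are total in each $E(t)$.

Let $u,v$ be units, and let $w=u_1v_1\in E(2)$. For $0<r<1$,
$$\langle w,R_rw\rangle=\langle u_{1-r}u_rv_{1-r}v_r,\ u_{1-r}v_rv_{1-r}u_r\rangle=\|u_{1-r}\|^2\|v_{1-r}\|^2|\langle u_r,v_r\rangle|^2.$$
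By Lemma 1.2 this is nonzero for all small $r$. The multiplicative Borel function $t\mapsto\langle u_t,v_t\rangle$ therefore never vanishes, and so it has the form $e^{t\gamma(u,v)}$.

Fix a unit $\omega$ with $\|\omega_t\|=1$, and let $\mathcal U$ be the set of units satisfying $\langle u_t,\omega_t\rangle=1$ for all $t$. Any unit can be rescaled into $\mathcal U$, on multiplying it by $e^{-t\gamma(u,\omega)}$. For $u,v\in\mathcal U$,
$$\gamma(u,v)=\lim_{t\to0+}\frac{e^{t\gamma(u,v)}-1}{t}=\lim_{t\to0+}\frac{\langle u_t-\omega_t,v_t-\omega_t\rangle}{t}.$$
So $\gamma$ is positive definite on $\mathcal U$. Hence there are a Hilbert space $K$ and a map $k:\mathcal U\to K$, with total range, such that $\gamma(u,v)=\langle k(u),k(v)\rangle$. Note that $k(\omega)=0$.

For $u^j\in\mathcal U$ and $t_1+\dots+t_n=t$, define
$$W_t(u^1_{t_1}\cdots u^n_{t_n})=\exp f,$$
where $f$ takes the values $k(u^1),\dots,k(u^n)$ on consecutive intervals of lengths $t_1,\dots,t_n$. Any two such products can be written over a common partition, and then both they and their images have inner product $e^{\sum_jt_j\gamma(u^j,v^j)}$. Thus $W_t$ is well defined and extends to an isometry of $E(t)$ into $E_K(t)$. By construction,
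$$W_{s+t}(\xi\eta)=W_s(\xi)W_t(\eta).$$

The set $S$ of step functions with values in $k(\mathcal U)$ is total, contains $0$, and is closed under splicing. By Lemma 4.1, $W_t$ is onto. Since $E(t)$ is separable, so is $K$.

It remains to check measurability. Choose a countable set $\mathcal U_0\subseteq\mathcal U$ with $k(\mathcal U_0)$ dense in $k(\mathcal U)$, and consider the countably many Borel sections
$$t\mapsto u^1_{t/n}\cdots u^n_{t/n},\qquad n\ge1,\quad u^j\in\mathcal U_0.$$
Their images under $W$ have the form $t\mapsto\exp f_t$, with $f_t$ continuous in $L^2((0,\infty);K)$, so the images are Borel sections of $E_K$. For fixed $t$ the functions $f_t$ are dense in $S$. Hence both families of sections are total in every fiber. The Gram–Schmidt procedure turns them into Borel orthonormal bases that correspond under $W$. So $W$ is a Borel isomorphism. ∎

## 5. Decomposable $E_0$-semigroups

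An $E_0$-semigroup $\alpha$ is called decomposable if, for some $t>0$, the ranges of the decomposable operators in $E_\alpha(t)$ span a dense subspace of $H$. To pass from product systems to semigroups we use the standard correspondence from [2]: two $E_0$-semigroups are cocycle conjugate if and only if their product systems are isomorphic, and the $CCR$ flow of rank $n$ has product system $E_n$.

**Theorem 5.1** ([4, Theorem 12.3]). *A decomposable $E_0$-semigroup that does not consist of automorphisms is cocycle conjugate to a $CCR$ flow.*

*Proof.* If $T\in E_\alpha(t)$ is orthogonal to $D(t)$, then $T^*S=0$ for all $S\in D(t)$, and so $T=0$. Thus $E_\alpha$ is decomposable, and $E_\alpha\cong E_K$ by Theorem A.

Suppose $K=0$. Then each $E_\alpha(t)$ is spanned by one isometry $V$. The ranges of the operators in $E_\alpha(t)$ span $H$, so $V$ is unitary and $\alpha_t=V(\cdot)V^*$ is an automorphism. This was excluded. Hence $K\ne0$, and the correspondence above applies. ∎

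## 6. Supplement: metric path spaces

The proofs of Theorems A and 5.1 are complete. Arveson deduced them from a classification of metric path spaces, which we have bypassed. We now show that periodic repetition gives a short proof of that result too.

A *path space* is a family of nonempty sets $P(t)$, $t>0$, with an associative product that maps $P(s)\times P(t)$ bijectively onto $P(s+t)$. The piece of a path $y$ between times $r$ and $s$ is written $y(r,s)$. Let $g$ be a self-adjoint, conditionally positive definite kernel on each $P(t)$. It defines a Hilbert space $H_t$, spanned by formal differences $[x]-[x']$, with
$$\langle[x]-[x'],[y]-[y']\rangle=g(x,y)-g(x,y')-g(x',y)+g(x',y').$$
The pair $(P,g)$ is a *metric path space* if the following conditions hold.

1. Each $H_t$ is separable.
2. For $x,x'\in P(s)$ and $y\in P(t)$ with $s<t$, the function $r\mapsto g(x,y(r,r+s))-g(x',y(r,r+s))$ is Borel on $(0,t-s)$.
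3. There is a function $\psi$ on $P\times P$ such that, for $x,x'\in P(s)$ and $y,y'\in P(t)$,
$$g(xy,x'y')=g(x,x')+g(y,y')+\psi(x,y)+\overline{\psi(x',y')}.$$

**Theorem 6.1** ([4, Theorem 4.3]). *For every metric path space there are a separable Hilbert space $K$, a function $\rho:P\to\mathbb C$, and maps $\log:P(t)\to L^2((0,t);K)$ such that*
$$\log(xy)=\log x\boxplus\log y,\qquad g(x,y)=\langle\log x,\log y\rangle+\rho(x)+\overline{\rho(y)},$$
*and such that $\exp(\log P(t))$ is total in $E_K(t)$ for every $t$.*

*Proof.* The spaces $H_t$ are given coordinates as in [4]. The terms involving $\psi$ cancel in inner products of differences. Hence
$$([x]-[x'])\boxplus([y]-[y'])=[xy]-[x'y']$$
defines an associative family of unitaries $H_s\oplus H_t\to H_{s+t}$. Embed $H_s$ in $H_{s+t}$ by $\xi\mapsto\xi\boxplus0$, and let $H_\infty$ be the completed union. The operators $U_s\eta=0\boxplus\eta$, with $0\in H_s$, form a semigroup of isometries of $H_\infty$. We have $H_\infty=H_s\oplus U_sH_\infty$, and so $\bigcap_sU_sH_\infty=0$.

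For $x,x'\in P(s)$ and paths $y,y'$ of common length greater than $r+s$,
$$\langle U_r([x]-[x']),[y]-[y']\rangle=\langle[x]-[x'],[y(r,r+s)]-[y'(r,r+s)]\rangle.$$
Any difference $[y]-[y']$ can be represented by arbitrarily long paths, so condition 2 makes $U$ weakly measurable.

We now quote two classical results. A weakly measurable semigroup of isometries of a separable Hilbert space is strongly continuous [7, §10.2]. A strongly continuous semigroup of isometries whose ranges have zero intersection is unitarily equivalent to the right shift on some $L^2((0,\infty);K)$ [6]. In these coordinates $H_t=L^2((0,t);K)$, and $\boxplus$ is concatenation.

Fix $e\in P(1)$, and let $e(r,s)$ denote the pieces of its periodic repetition. For $x\in P(t)$ define
$$\log x=\int_0^1\big([x]-[e(r,r+t)]\big)\,dr.\tag{6.2}$$
The integrand is weakly Borel by condition 2. To see that it is bounded, consider the Borel function
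$$\phi(r)=\|[e(r,r+1)]-[e(0,1)]\|$$
on $\mathbb R/\mathbb Z$. Since $\boxplus$ is unitary, the distance between two paths is unchanged when initial pieces of equal length are moved to their ends. Therefore $\phi(r+s)\le\phi(r)+\phi(s)$. Choose $C$ so that $\{\phi\le C\}$ has measure greater than $1/2$. Every point of $\mathbb R/\mathbb Z$ is a sum of two points of this set, so $\phi\le2C$. For an integer $n\ge t$ we then have
$$\|[e(r,r+t)]-[e(0,t)]\|\le\sqrt n\,\phi(r)\le2C\sqrt n,$$
and the integral (6.2) exists.

For $x\in P(s)$ and $y\in P(t)$,
$$[xy]-[e(r,r+s+t)]=\big([x]-[e(r,r+s)]\big)\boxplus\big([y]-[e(r+s,r+s+t)]\big).$$
Integration over a period gives $\log(xy)=\log x\boxplus\log y$.

For $x,y\in P(t)$, formula (6.2) gives $\log x-\log y=[x]-[y]$. So the self-adjoint kernel $d(x,y)=g(x,y)-\langle\log x,\log y\rangle$ satisfies
$$d(x,y)=d(x,z)+d(z,y)-d(z,z)$$
for any fixed $z\in P(t)$. We may thus take $\rho(x)=d(x,z)-\frac12d(z,z)$.

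Finally, $\log P(t)$ is closed under splicing, and its differences are total in $H_t$. Lemma 4.1 gives the last assertion. ∎

**Concluding remarks.** The vectors $e^{\rho(x)}\exp(\log x)$ are total in $E_K(t)$ and have inner products $e^{g(x,y)}$. The Hilbert spaces constructed from the kernel $e^g$ are therefore the fibers of $E_K$.

Formula (6.2) is the linear counterpart of the maximum principle of section 2. It places the origin of each $P(t)$ at the center of mass of the translates of a periodic path. These origins are compatible with concatenation, and for that reason the cocycles of [4, §§3–4] do not appear.
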